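# A SHORT PROOF OF THE LEADING-TERM APPROXIMATION FOR STUDENT'S $T$ STATISTIC

Claude

*Autonomous unpublished manuscript*

Hall and Wang (2004) identified the leading term in the central limit theorem for Student's $t$ statistic, for every centered distribution in the domain of attraction of the normal law. A short, self-contained proof of their theorem is given, including the refinement under Cramér's condition. The leading term is obtained by applying Lindeberg's replacement identity twice. High frequencies are controlled by a single bound, derived from a binomial expansion and Cauchy's inequality, which serves both with and without Cramér's condition. The argument reduces the remainder $o(\delta_n)$, where $\delta_n$ is the size of the leading term, to $\delta_n^2$ times a logarithmic factor. It is also proved in full that three points suffice to determine the exact rate.

**1. Introduction.** Student's statistic is asymptotically standard normal precisely when the data have zero mean and belong to the domain of attraction of the normal law; see Giné, Götze and Mason (1997). Berry–Esseen bounds are due to Bentkus and Götze (1996), and Edgeworth expansions under minimal moment conditions to Hall (1987) and Bloznelis and Putter (2002). Hall and Wang (2004) found the leading term of the error with no assumption beyond those needed for the limit theorem itself. This extended to the Studentized mean the theory of Hall (1982) for ordinary sums.

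Their proof has several stages. The largest observation is treated separately, and the remaining data are truncated. The square root in the denominator is expanded to fourth order, the result is rearranged as a $U$-statistic of degree three, and the characteristic function of that statistic is estimated. Under Cramér's condition a further argument is needed. It uses the data-dependent smoothing of Bentkus, Götze and van Zwet (1997), and two of its estimates are referred to a technical report.

We know of no other proof. Later expansions go further in other directions, but have stronger hypotheses. Beckedorf and Rohde (2022) treat symmetric, nonsingular distributions with finite variance. The expansions of Das (2026) and Jirak and Peer (2026), which cover high-dimensional data, require more than three moments and a joint Cramér condition on the observations and their squares.

In the proof below the statistic is not truncated, large observations are not a separate case, and neither $U$-statistics nor random smoothing appear. Two observations make this possible. First, the pair consisting of the sum and the sum of squares is a random walk, and the leading term is exactly the first-order term in Lindeberg's comparison of that walk with a suitable Gaussian one. Second, since the square root is analytic, the effect of a fixed proportion of the sample on the denominator can be expanded in finite differences of all orders, and the whole expansion is dominated by a geometric series.

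Several ingredients are borrowed. The replacement method is that of Lindeberg (1922), in the operator form of Trotter (1959), and its iteration goes back to Bergström (1951). Bentkus and Götze (1996) used a smooth modification of the denominator. Like Hall and Wang, we fix $x$ and study the numerator minus $x$ times the denominator. Setting aside a block of observations to obtain decay of a characteristic function is familiar from van Zwet (1984) and Bickel, Götze and van Zwet (1986), where the expansion stops at a fixed order. Our smoothing inequality is a variant of those based on band-limited majorants; see Prawitz (1972) and Vaaler (1985). All these devices are proved in the form in which we use them. Apart from textbook analysis, we quote only the classical criterion for attraction to the normal law.

**2. Main results.** Let $X, X_1, X_2,\ldots$ be independent, with a common nondegenerate distribution, and put

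$$
T=\sum_{i=1}^n X_i\Big/\Big\{\sum_{i=1}^n X_i^2-n^{-1}\Big(\sum_{i=1}^n X_i\Big)^2\Big\}^{1/2}.
$$

The denominator vanishes only when $X_1=\cdots=X_n$. This event has exponentially small probability, and $T$ may be defined arbitrarily on it. Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and define

$$
U(y)=E\{X^2I(|X|\le y)\},\qquad b_n=\sup\{y>0: nU(y)\ge y^2\},\qquad \xi=X/b_n .
$$

With $\mu_j=nE\{\xi^jI(|\xi|\le1)\}$, the leading term and the rate introduced by Hall and Wang are

$$
L_n(x)=nEh_x(\xi),\qquad\text{where } h_x(u)=\Phi\{x(1+u^2)^{1/2}-u\}-\Phi(x), \tag{2.1}
$$

$$
\delta_n=nP(|\xi|>1)+|\mu_1|+|\mu_3|+\mu_4 . \tag{2.2}
$$

THEOREM 2.1. *Let $X$ have zero mean and lie in the domain of attraction of the normal law. Then $\delta_n\to0$ and*

$$
\sup_x|P(T\le x)-\Phi(x)-L_n(x)|=O(\delta_n^2|\log\delta_n|^{35})+O(\varepsilon_n), \tag{2.3}
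$$

*where $\varepsilon_n=n^{-1/2}$. Under Cramér's condition, $\limsup_{|t|\to\infty}|Ee^{itX}|<1$, the same is true with $\varepsilon_n=n^{-1}$.*

The first remainder in (2.3) is $o(\delta_n)$, so this contains Theorem 2.1 of Hall and Wang (2004). We have not tried to reduce the power of the logarithm. The proof also covers $a_nT$ for constants $a_n=1+O(n^{-1})$, and hence the statistic whose sample variance has divisor $n-1$.

The next result is their Theorem 2.2. Their paper omits the details of its proof, so we supply them.

THEOREM 2.2. *Let $X$ have zero mean and lie in the domain of attraction of the normal law. If $x_0>3^{1/2}$ and $x_1\ne\pm x_0$, then*

$$
\sup_x|L_n(x)|\asymp\max_{x\in\{-x_0,x_0,x_1\}}|L_n(x)|\asymp\delta_n . \tag{2.4}
$$

*If also $E|X|^3<\infty$, $EX^2=1$ and $EX^3=\gamma$, then*

$$
\sup_x|n^{1/2}L_n(x)-\tfrac16\gamma(2x^2+1)\phi(x)|\to0 . \tag{2.5}
$$

Here $\asymp$ means that the ratio of the two sides is bounded away from zero and infinity for large $n$. The two theorems together give the exact rate:

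$$
\sup_x|P(T\le x)-\Phi(x)|+\varepsilon_n\asymp\delta_n+\varepsilon_n .
$$

**3. Proofs.** We write $\delta=\delta_n$. The letters $C$ and $c$ denote positive constants that may change from line to line, and $n$ is taken sufficiently large. Both the constants and the threshold for $n$ depend only on the distribution of $X$ (and, in Section 3.2, on $x_0$ and $x_1$). For a function $f$ of one or two variables, $\|f\|_k$ is the largest of the supremum norms of its derivatives of orders $0,\ldots,k$. Fourier transforms are written $\hat p(t)=\int e^{itw}p(w)\,dw$, and similarly for measures.

3.1. *Proof of Theorem* 2.1. We begin with some elementary facts. Attraction to the normal law is equivalent to $U(ay)/U(y)\to1$ as $y\to\infty$, for each $a>0$ [Feller (1971), Section XVII.5]. In particular there is $y_0>0$ such that $0<U(4y)\le2U(y)$ for $y\ge y_0$. By iteration,

$$
U(ay)\le2a^{1/2}U(y)\qquad(a\ge1,\ y\ge y_0). \tag{3.1}
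$$

Thus $b_n$ is finite. Since $U$ is nondecreasing and right-continuous, $b_n^2=nU(b_n)\ge cn$. Hence $\mu_2=1$ and $\delta\ge\mu_4\ge\mu_2^2/n=1/n$. By Fubini's theorem, (3.1) and dominated convergence,

$$
\begin{aligned}
nE\{|\xi|I(|\xi|>1)\}&=\int_1^\infty\Big\{\frac{U(ab_n)}{U(b_n)}-1\Big\}\frac{da}{a^2}\to0,\\
nE\{|\xi|^3I(|\xi|\le1)\}&=\int_0^1\Big\{1-\frac{U(ab_n)}{U(b_n)}\Big\}\,da\to0 .
\end{aligned} \tag{3.2}
$$

As $E\xi=0$, it follows that $\delta\to0$.

For any smooth function $q$, Taylor's formula on $[-1,1]$ and the identity $\mu_2=1$ give

$$
\begin{aligned}
&|nE\{q(\xi)-q(0)\}-\tfrac12q''(0)|\\
&\qquad\le\delta\max_{1\le j\le4}\sup_{|u|\le1}|q^{(j)}(u)|+nE\{|q(\xi)-q(0)|I(|\xi|>1)\}.
\end{aligned} \tag{3.3}
$$

We apply this first to $q=h_x$ and $q=\partial_xh_x$. Direct expansion shows that, as $u\to0$,

$$
h_x(u)=\{-u+\tfrac16(2x^2+1)u^3+\tfrac1{12}x(x^2-3)u^4\}\phi(x)+O(|u|^5). \tag{3.4}
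$$

Thus $h_x(0)=h_x''(0)=0$ for every $x$, and so $q(0)=q''(0)=0$ in both cases. If $|x|\ge1$, then $x(1+u^2)^{1/2}-u$ has the sign of $x$ and modulus at least $|x|-1$. Consequently, for all $x$ and $u$,

$$
|h_x(u)|\le Ce^{-x^2/4},\qquad|\partial_xh_x(u)|\le C(1+|u|)e^{-x^2/4},
$$

and on $|u|\le1$ the first four $u$-derivatives of both functions are bounded by $Ce^{-x^2/4}$. By (3.2) and (3.3),

$$
|L_n(x)|\le C\delta e^{-x^2/4},\qquad|L_n'(x)|\le Ce^{-x^2/4}. \tag{3.5}
$$

Now put

$$
\xi_i=X_i/b_n,\qquad S=\sum_{i\le n}\xi_i,\qquad V=\sum_{i\le n}\xi_i^2,\qquad\ell=\log(1/\delta),
$$

so that $\ell\to\infty$ and $\ell\le\log n$. Fix $x$ with $|x|\le\ell$. We shall compare the law of $W=S-xV^{1/2}$ with the signed density

$$
p(w)=nE\phi\{w+x(1+\xi^2)^{1/2}-\xi\}-(n-1)\sigma^{-1}\phi(x+w/\sigma),
$$

where $\sigma=\{n/(n-1)\}^{1/2}$. The reason for this choice is the exact identity

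$$
\int_{-\infty}^0p(w)\,dw=\Phi(x)+L_n(x)=:G_n(x). \tag{3.6}
$$

The comparison rests on three propositions, proved in Sections 3.3–3.5. They concern, respectively, smooth functions of $W$, high frequencies, and smoothing.

PROPOSITION 3.1. *For $|x|\le\ell$ and every smooth, complex-valued $f$ with $\|f\|_8<\infty$,*

$$
\Big|Ef(W)-\int f(w)p(w)\,dw\Big|\le C\delta^2\ell^8\|f\|_8 . \tag{3.7}
$$

*Moreover, for all $w$ and $t$,*

$$
|p(w)|\le\phi(x+w/\sigma)+C\delta\ell^4,\qquad|\hat p(t)|\le C(1+t^4)e^{-t^2/2}. \tag{3.8}
$$

PROPOSITION 3.2. *Let $|x|\le\ell$. Put $\lambda=\min(\delta^{-2},\kappa n^{1/2})$ or, under Cramér's condition, $\lambda=\min\{\delta^{-2},\kappa n/(1+|x|)\}$. If $\kappa>0$ is a sufficiently small constant, then*

$$
|Ee^{itW}|\le C(e^{-|t|}+e^{-c/\delta})\qquad\text{for }\ell^3\le|t|\le2\lambda . \tag{3.9}
$$

PROPOSITION 3.3. *There is a smooth function $H$, with $\|H\|_8<\infty$, having the following property. Let $\nu$ be any probability measure, $p$ any real integrable function, and $\rho(dw)=\nu(dw)-p(w)\,dw$. Then, for all $\lambda\ge1$ and an absolute constant $C$,*

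$$
|\rho(-\infty,0]|\le\Big|\int H\,d\rho\Big|+C\int_{-2\lambda}^{2\lambda}|\hat\rho(t)|\,dt+C\int\frac{|p(w)|}{1+\lambda^2w^2}\,dw . \tag{3.10}
$$

Apply (3.10) with $\nu$ the law of $W$, our density $p$, and $\lambda$ as in Proposition 3.2. Note that $\lambda\ge1+\ell$ for large $n$. By (3.7), the first term on the right is at most $C\delta^2\ell^8$.

In the second term use (3.7), with $f(w)=e^{itw}$, when $|t|\le\ell^3$, and use (3.8) and (3.9) otherwise. This gives the bound

$$
C(\delta^2\ell^{35}+e^{-\ell^3}+\delta^{-2}e^{-c/\delta})\le C\delta^2\ell^{35}.
$$

In the third term use (3.8), and split the integral at $|w|=1$. Since $\delta\ell^5\to0$, the result is at most

$$
C\lambda^{-1}(e^{-x^2/4}+\delta\ell^4+\lambda^{-1})\le C\lambda^{-1}(1+|x|)^{-1}\le C(\delta^2+\varepsilon_n).
$$

In view of (3.6), we have shown that, for $|x|\le\ell$,

$$
|P(S\le xV^{1/2})-G_n(x)|\le C(\delta^2\ell^{35}+\varepsilon_n). \tag{3.11}
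$$

The probability here is nondecreasing in $x$ and lies in $[0,1]$. By (3.5), $G_n$ is within $C\delta^2$ of $0$ on $(-\infty,-\ell]$ and within $C\delta^2$ of $1$ on $[\ell,\infty)$. Therefore (3.11) at $x=\pm\ell$ implies (3.11) for all $|x|>\ell$.

It remains to pass to $T$, which we do as in Efron (1969). Unless $X_1=\cdots=X_n$, the inequality $T\le x$ is equivalent to $S\le x'V^{1/2}$, where $x'=x(1+x^2/n)^{-1/2}$. By (3.5), $|G_n'(y)|\le Ce^{-y^2/4}$. If $x^2\le n$, then $|x-x'|\le|x|^3/n$ and $x'^2\ge x^2/2$. If $x^2>n$, then $x$ and $x'$ have the same sign and $x'^2\ge n/2$. In either case $|G_n(x)-G_n(x')|\le C/n$, and (2.3) follows. The same bound on $G_n'$ gives $\sup_x|G_n(x/a_n)-G_n(x)|=O(n^{-1})$ when $a_n=1+O(n^{-1})$, so (2.3) holds for $a_nT$ too. $\square$

3.2. *Proof of Theorem* 2.2. Let $\Lambda$ be the maximum of $|L_n|$ over the three points. By (3.5), formula (2.4) will follow once we show that $\delta\le C\Lambda$. Write $r=(1+u^2)^{1/2}$ and consider the even function

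$$
D(u)=h_{x_0}(u)-h_{-x_0}(u)=\Phi(x_0r-u)+\Phi(x_0r+u)-2\Phi(x_0).
$$

For $u>0$, with $a=x_0u/r$,

$$
D'(u)=(a-1)\phi(x_0r-u)+(a+1)\phi(x_0r+u).
$$

This is clearly positive if $a\ge1$. If $a<1$, it is positive exactly when $\frac12\log\{(1+a)/(1-a)\}>x_0ru$. Since $x_0ru=a/(1-a^2/x_0^2)$, that inequality reads

$$
\sum_{j\ge0}\frac{a^{2j+1}}{2j+1}>\sum_{j\ge0}\frac{a^{2j+1}}{x_0^{2j}},
$$

and it holds because $x_0^{2j}>3^j\ge2j+1$ for $j\ge1$. Thus $D$ increases strictly on $[0,\infty)$. By (3.4), $D(u)\sim\frac16x_0(x_0^2-3)\phi(x_0)u^4$ as $u\to0$. Hence $D(u)\ge c\min(u^4,1)$, and

$$
\mu_4+nP(|\xi|>1)\le CnED(\xi)=C\{L_n(x_0)-L_n(-x_0)\}\le C\Lambda .
$$

Using this, (3.4) and $|h_x|\le1$, we obtain

$$
|-\mu_1+\tfrac16(2x^2+1)\mu_3|\le C\Lambda\qquad\text{for }x=x_0,\,x_1 .
$$

As $x_0^2\ne x_1^2$, it follows that $|\mu_1|+|\mu_3|\le C\Lambda$. This proves (2.4).

The bounds preceding (3.5) show that, uniformly in $x$ and $u$,

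$$
|h_x(u)-\{-u+\tfrac16(2x^2+1)u^3\}\phi(x)|\le C|u|^3\min(|u|,1).
$$

Put $u=\xi$, take expectations and multiply by $n^{3/2}$. Under the conditions of (2.5) we have $E\xi=0$, $b_n^2/n\to1$ and $E\{|X|^3\min(|X|/b_n,1)\}\to0$, whence (2.5). $\square$

3.3. *Proof of Proposition* 3.1. We first show that the denominator is rarely small, in a form that will also serve in Section 3.4. Let $m=\lfloor n/16\rfloor$, $V'=\sum_{m<i\le n}\xi_i^2$ and $\theta=1/(2\delta)$. The inequality $e^{-y}\le1-y+y^2/2$, applied to $y=\theta\xi^2I(|\xi|\le1)$, gives

$$
Ee^{-\theta\xi^2}\le1-\theta/n+\theta^2\delta/(2n)=1-3\theta/(4n).
$$

By Markov's inequality,

$$
P(V<\tfrac12)\le P(V'<\tfrac12)\le\exp(\tfrac12\theta-\tfrac{45}{64}\theta)\le e^{-1/(10\delta)}. \tag{3.12}
$$

Let $N$ be standard normal and independent of $\xi$, and put $\tau=1/(n-1)$. For bounded functions $F$ on $\mathbb R\times[0,\infty)$ define

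$$
AF(s,v)=EF(s+\xi,v+\xi^2),\qquad BF(s,v)=EF(s+\tau^{1/2}N,v+\tau).
$$

These operators are contractions for $\|\cdot\|_0$. They commute with each other and, on functions with bounded derivatives, with differentiation.

Put $\mathcal D=\frac12\partial_s^2+\partial_v$. The function $q(u)=F(s+u,v+u^2)$ has $\frac12q''(0)=\mathcal DF(s,v)$, so (3.3) yields

$$
\|n(AF-F)-\mathcal DF\|_0\le C\delta\|F\|_4 .
$$

Regarded as a function of $\tau$, $BF$ has derivative $B\mathcal DF$, by Gaussian integration by parts. Hence $\|BF-F-\tau\mathcal DF\|_0\le\frac12\tau^2\|\mathcal D^2F\|_0$. Since $1/n\le\delta$, the two estimates combine to give

$$
n\|(A-B)F\|_0\le C\delta\|F\|_4,\qquad n^2\|(A-B)^2F\|_0\le C\delta^2\|F\|_8 . \tag{3.13}
$$

The second inequality follows by applying the first to $(A-B)F$, and then to the derivatives of $F$.

Let $J=B+n(A-B)=nA-(n-1)B$. Telescoping twice, we find that

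$$
\begin{aligned}
A^n-B^{n-1}J&=\sum_{j=0}^{n-1}(A^j-B^j)B^{n-1-j}(A-B)\\
&=\sum_{0\le i<j\le n-1}A^iB^{n-2-i}(A-B)^2 .
\end{aligned}
$$

There are fewer than $n^2$ terms, so by (3.13),

$$
|A^nF(0,0)-B^{n-1}JF(0,0)|\le C\delta^2\|F\|_8 . \tag{3.14}
$$

Fix a smooth real function $g$ on $[0,\infty)$ with $g(v)=v^{1/2}$ for $v\ge\frac12$, and take $F(s,v)=f\{s-xg(v)\}$. Each derivative of $g$ of positive order is bounded, so $\|F\|_8\le C\ell^8\|f\|_8$. By (3.12), $A^nF(0,0)=EF(S,V)$ differs from $Ef(W)$ by at most $C\delta^2\|f\|_0$. On the other hand, since $(n-1)\tau=1$ and $n\tau=\sigma^2$,

$$
\begin{aligned}
B^{n-1}JF(0,0)&=nEf\{N+\xi-x(1+\xi^2)^{1/2}\}-(n-1)Ef(\sigma N-\sigma x)\\
&=\int f(w)p(w)\,dw .
\end{aligned}
$$

Thus (3.14) implies (3.7).

Finally, $p(w)=JF_1(0,0)$ and $\hat p(t)=e^{-t^2/2}JF_2(0,0)$, where

$$
F_1(s,v)=\phi\{w-s+x(1+v)^{1/2}\},\qquad F_2(s,v)=\exp[it\{s-x(1+v)^{1/2}\}].
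$$

We have $BF_1(0,0)=\sigma^{-1}\phi(x+w/\sigma)$ and $|BF_2(0,0)|\le1$. Also $\|F_1\|_4\le C\ell^4$ and $\|F_2\|_4\le C\ell^4(1+t^4)$. The first part of (3.13) now gives (3.8), because $\delta\ell^4\to0$. $\square$

3.4. *Proof of Proposition* 3.2. Let $m$ and $V'$ be as in (3.12). Put $\chi(t)=Ee^{it\xi}$ and $M(t)=\max\{|\chi(t)|,\frac12\}$. The main step is to show that, for all real $t$ and $x$,

$$
|Ee^{itW}|\le2e^{|tx|}M(t)^m+P(V'<\tfrac12). \tag{3.15}
$$

The function $f(z)=\exp(-itxz^{1/2})$ is analytic in the right half-plane. If $v\ge\frac12$ and $|z-v|<\frac12$, then $|z^{1/2}-v^{1/2}|\le|z-v|/v^{1/2}<1$, and so $|f(z)|\le e^{|tx|}$. By Cauchy's inequality,

$$
|f^{(k)}(v)|\le k!\,2^ke^{|tx|}\qquad(v\ge\tfrac12,\ k\ge0).
$$

Write $\Delta_af(v)=f(v+a)-f(v)$. For $v\ge\frac12$ and $a_1,\ldots,a_j\ge0$ we deduce that

$$
|\Delta_{a_1}\cdots\Delta_{a_j}f(v)|\le j!\,e^{|tx|}\prod_{i=1}^j2\min(a_i,1). \tag{3.16}
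$$

Indeed, suppose that $k$ of the $a_i$ are at most $1$. The corresponding differences together form an integral of $f^{(k)}$ over a box with those side lengths. Each of the other $j-k$ differences at most doubles the supremum over $[\frac12,\infty)$.

Now multiply out the product in

$$
f(v+\xi_1^2+\cdots+\xi_m^2)=\prod_{i=1}^m(1+\Delta_{\xi_i^2})f(v).
$$

Since the $\xi_i$ are independent and identically distributed,

$$
\begin{aligned}
&E\{e^{it(\xi_1+\cdots+\xi_m)}f(v+\xi_1^2+\cdots+\xi_m^2)\}\\
&\qquad=\sum_{j=0}^m\binom mj\chi(t)^{m-j}E\{e^{it(\xi_1+\cdots+\xi_j)}\Delta_{\xi_1^2}\cdots\Delta_{\xi_j^2}f(v)\}.
\end{aligned}
$$

We have $E\min(\xi^2,1)\le(1+\delta)/n\le2/n$ and $\binom mj\,j!\le(n/16)^j$. By (3.16), the modulus of the sum is therefore at most

$$
e^{|tx|}\sum_{j=0}^mM(t)^{m-j}4^{-j}\le2e^{|tx|}M(t)^m .
$$

Conditioning on $\xi_{m+1},\ldots,\xi_n$, and taking $v=V'$ when $V'\ge\frac12$, we obtain (3.15).

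It remains to bound $M(t)$. Suppose first that $1\le|t|\le b_n/y_0$, and put $y=b_n/|t|\ge y_0$. As $1-\cos z\ge z^2/3$ for $|z|\le2$,

$$
\begin{aligned}
1-|\chi(t)|^2&=E[1-\cos\{(X_1-X_2)/y\}]\\
&\ge\frac{2}{3y^2}\big(U(y)P(|X|\le y)-[E\{XI(|X|\le y)\}]^2\big)\\
&\ge\frac{U(y)}{2y^2}\ge\frac{|t|^{3/2}}{4n}.
\end{aligned}
$$

The second inequality holds because $EX=0$, provided $y_0$ was chosen large enough. The third follows from (3.1) with $a=|t|$. In particular $|t|^{3/2}\le4n$, so both $|\chi(t)|$ and $\frac12$ are at most $\exp\{-|t|^{3/2}/(8n)\}$.

If also $|t|\ge\ell^3$, then $|x|\le|t|^{1/3}$, and

$$
e^{|tx|}M(t)^m\le\exp(|t|^{4/3}-c|t|^{3/2})\le Ce^{-|t|}.
$$

With (3.12) and (3.15), this proves the bound in (3.9) for $\ell^3\le|t|\le b_n/y_0$. Since $b_n/y_0\ge2\kappa n^{1/2}$ for small $\kappa$, the case without Cramér's condition is complete.

Under Cramér's condition, $\sup_{|u|\ge1/y_0}|Ee^{iuX}|<1$. Hence, if $\kappa$ is small, $M(t)^m\le e^{-3\kappa n}$ for all $|t|\ge b_n/y_0$. When $|t|\le2\lambda$ we have $|tx|\le2\kappa n$, and so in the remaining range

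$$
e^{|tx|}M(t)^m\le e^{-\kappa n}\le e^{-\kappa/\delta}.
$$

Again (3.9) follows from (3.12) and (3.15). $\square$

3.5. *Proof of Proposition* 3.3. Define

$$
K(w)=\frac{w-\sin w}{w^3}=\frac14\int_{-1}^1(1-|t|)^2e^{itw}\,dt,\qquad H(w)=\frac{\int_w^\infty K^2}{\int_{-\infty}^\infty K^2}.
$$

All derivatives of $K$ and $H$ are bounded, and $c\le(1+w^2)K(w)\le C$. It follows that

$$
|I(w\le0)-H(\lambda w)|\le CK(\lambda w). \tag{3.17}
$$

Integrate this against $|\rho|$, noting that $|\rho|(dw)\le\rho(dw)+2|p(w)|\,dw$. We get

$$
\begin{aligned}
|\rho(-\infty,0]|\le{}&\Big|\int H\,d\rho\Big|+\Big|\int\{H(\lambda w)-H(w)\}\,\rho(dw)\Big|\\
&+C\Big|\int K(\lambda w)\,\rho(dw)\Big|+C\int K(\lambda w)|p(w)|\,dw .
\end{aligned}
$$

By (3.17), the functions $H(\lambda w)-H(w)$ and $K(\lambda w)$ have $L^1$ norms bounded uniformly in $\lambda\ge1$, so their Fourier transforms are uniformly bounded. These transforms vanish outside $[-2\lambda,2\lambda]$. For the first function this is seen by differentiating it, since the transform of $K^2$ vanishes outside $[-2,2]$. By Fourier inversion, the two middle terms are therefore at most $C\int_{-2\lambda}^{2\lambda}|\hat\rho(t)|\,dt$. This proves (3.10). $\square$
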